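\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent Step #1.\ }

\title{A SHORT PROOF OF RATIONALITY FOR\\ FOUR FINITE SUBGROUPS OF $GL_4(\Q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang and Zhou completed the solution of the rationality problem for finite
subgroups of $GL_4(\Q)$ by treating the classes $(4,33,3)$, $(4,33,6)$,
$(4,33,7)$ and $(4,33,11)$ with the help of computer algebra. We give a short
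proof by hand, which handles the four classes together and also covers
characteristic $3$ for the last two. Theorem. If $G$ is one of these groups and
$k$ is a field with $\ch k\ne2$, then $k(x_1,x_2,x_3,x_4)^G$ and
$k(x_1/x_4,x_2/x_4,x_3/x_4)^G$ are rational over $k$. Outside characteristic
$3$, all four cases come down to one quadric, which is read off from the
orthogonality of the columns of a rotation matrix.
\end{abstract}

\section{Introduction}

Let a finite group $G\subset GL_4(\Q)$ act on $\Q(x_1,x_2,x_3,x_4)$ by linear
substitutions. The linear Noether problem asks whether the fixed field is
rational, that is, purely transcendental, over $\Q$. There are 227 conjugacy
classes of such groups, which we label as in \cite{BBNWZ,KY}. The following two
theorems decide all of them.

\begin{theorem}[Kitayama and Yamasaki \cite{KY}; see also \cite{Ya}]\label{t1.1}
The field $\Q(x_1,x_2,x_3,x_4)^G$ is not rational over $\Q$ for the classes
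$(4,26,1)$ and $(4,33,2)$. It is rational for every other class, with the
possible exception of $(4,33,3)$, $(4,33,6)$, $(4,33,7)$ and $(4,33,11)$.
\end{theorem}

The four remaining groups have generators with entries in $\Z[1/2]$ (see
Section 3), so they act over every field of characteristic different from $2$.

\begin{theorem}[Kang and Zhou {\cite[Theorem 1.3]{KZ}}]\label{t1.2}
Suppose either that $G$ is $(4,33,3)$ or $(4,33,6)$ and $\ch k\ne2$, or that $G$
is $(4,33,7)$ or $(4,33,11)$ and $\ch k\ne2,3$. Then $k(x_1,x_2,x_3,x_4)^G$ and
$k(x_1/x_4,x_2/x_4,x_3/x_4)^G$ are rational over $k$.
\end{theorem}

The proof in \cite{KZ} adjoins $\sqrt{-1}$ to $k$, together with $\sqrt2$ or
$\sqrt3$ for three of the groups, and builds invariants from formulae of Masuda
and Yamasaki. The Galois action on these invariants is found by computer, and
the descent to $k$ takes a different chain of substitutions for each group. Our
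purpose is to replace all this by one short calculation. We obtain slightly more.

\begin{theorem}\label{t1.3}
Let $k$ be any field with $\ch k\ne2$, and let $G$ be any of the groups
$(4,33,3)$, $(4,33,6)$, $(4,33,7)$, $(4,33,11)$. Then $k(x_1,x_2,x_3,x_4)^G$ and
$k(x_1/x_4,x_2/x_4,x_3/x_4)^G$ are rational over $k$.
\end{theorem}

As in \cite{KZ}, adding Theorem \ref{t1.1} for the other 223 classes gives the
classification.

\begin{theorem}[\cite{KY,KZ}]\label{t1.4}
The classes $(4,26,1)$ and $(4,33,2)$ are the only conjugacy classes of finite
groups $G\subset GL_4(\Q)$ for which $\Q(x_1,x_2,x_3,x_4)^G$ is not rational over
$\Q$.
\end{theorem}

Here is the idea of the proof of Theorem \ref{t1.3}. The variables are the
coordinates of a quaternion, and their ratios describe a rotation of $3$-space.
Modulo the quaternion group $Q\subset G$, a rotation is an ordered triple of
perpendicular lines through the origin. These lines cut a triangle from a plane
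perpendicular to $(1,1,1)$. The finite Fourier transform of its three vertices
diagonalizes the remaining generators of order $3$, and perpendicularity becomes
two quadratic equations. Solving the first turns the second into the quadric
\eqref{e-quadric}. The one remaining generator changes the signs of two
coordinates of this quadric. In characteristic $3$ the action is triangular, and
the proof is shorter still.

Several ingredients have been used before. Over $\mathbb C$,
Kolpakov-Miroshnichenko and Prokhorov studied quotients of $\mathbb P^3$ by left
and right multiplications of $2\times2$ matrices, and used the fact that $SL_2$
modulo the binary tetrahedral group is an open subset of a quadric; see
\cite[Section 2]{Pr}. Their quadric comes from a binary quartic involving
$\sqrt{-3}$, and it is the descent to $k$ that causes the difficulty here. The
link between the quaternion group and orthogonal $3\times3$ matrices goes back to
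Witt \cite{Wi}. Quadrics also end the computations of \cite{KZ} for $(4,33,3)$
and $(4,33,7)$, and \eqref{e-quadric} is a rescaling of
\cite[Formula (6.7)]{KZ}. What we add is a direct route to one quadric over $k$
that serves for all four groups.

Section 2 contains two classical facts, with proofs; apart from them we need
only Galois theory and L\"uroth's Theorem. Section 3 rewrites the generators as
quaternion multiplications. Theorem \ref{t1.3} is proved in Section 4 when
$\ch k\ne3$, and in Section 5 when $\ch k=3$.

\medskip
Notation and terminology. Throughout, $\ch k\ne2$ and
\begin{gather*}
F=k(x_1/x_4,x_2/x_4,x_3/x_4),\\
q=x_1+x_2\qi+x_3\qj+x_4\qk,\qquad \nu=x_1^2+x_2^2+x_3^2+x_4^2,
\end{gather*}
where $\qi^2=\qj^2=-1$ and $\qi\qj=-\qj\qi=\qk$. A field automorphism acts on a
quaternion through its four coefficients. The indices $l,m,n$ run over $\Z/3\Z$.

\section{Preliminaries}

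The first fact is used only in characteristic $3$.

\begin{theorem}[Miyata \cite{Mi}; Ahmad, Hajja and Kang \cite{AHK}]\label{t2.1}
Let a finite group $G$ act on a rational function field $M(x)$, with $g(M)=M$
and $g(x)\in Mx+M$ for all $g\in G$. Then $M(x)^G=M^G(f)$ for some $f\in M[x]$
of positive degree.
\end{theorem}

\begin{proof}
Choose $f\in M[x]^G$ of least positive degree; the choice is possible because
$\prod_g g(x)$ is invariant. Since $G$ preserves degrees, the quotient and the
remainder of an invariant polynomial on division by $f$ are invariant, and the
remainder lies in $M^G$ by minimality. Hence $M[x]^G=M^G[f]$. Every invariant
fraction is a quotient of invariant polynomials, as one sees by replacing its
denominator $h$ with $\prod_g g(h)$.
\end{proof}

\begin{theorem}[Euler and Rodrigues]\label{t2.2}
The matrix $R$ of the map $v\mapsto qvq^{-1}$ on the span of $\qi,\qj,\qk$ is
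orthogonal of determinant $1$, and its entries generate $F$ over $k$.
\end{theorem}

\begin{proof}
This is the usual parametrization of rotations. The entries of $R$ are quadratic
forms divided by $\nu$, so they lie in $F$. Conversely, $1+\tr R=4x_1^2/\nu$,
and the entries of $R-R^{T}$ above the diagonal are $4x_1x_2/\nu$,
$4x_1x_3/\nu$, $4x_1x_4/\nu$, up to sign and order.
\end{proof}

\section{Generators of the four groups}

We use the generators of \cite[Section 3]{KZ}. They send $(x_1,x_2,x_3,x_4)$ to
\begin{align*}
\lambda_1:{}&\ (x_2,-x_1,-x_4,x_3),\qquad \lambda_2:\ (x_3,x_4,-x_1,-x_2),\\
\tau:{}&\ (-x_3,-x_2,-x_1,x_4),\qquad \lambda_4:\ (x_1,x_4,-x_3,x_2),\\
\sigma:{}&\ \tfrac12(-x_1-x_2-x_3-x_4,\ x_1-x_2+x_3-x_4,\\
&\qquad x_1-x_2-x_3+x_4,\ x_1+x_2-x_3-x_4),\\
\lambda_3:{}&\ \tfrac12(-x_1-x_2-x_3+x_4,\ x_1-x_2+x_3+x_4,\\
&\qquad x_1-x_2-x_3-x_4,\ -x_1-x_2+x_3-x_4).
\end{align*}

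\begin{defn}\label{d3.1}
Put $Q=\langle\lambda_1,\lambda_2\rangle$. The groups $(4,33,3)$, $(4,33,6)$,
$(4,33,7)$, $(4,33,11)$ are respectively $\langle Q,\sigma\rangle$,
$\langle Q,\sigma,\tau\rangle$, $\langle Q,\sigma,\lambda_3\rangle$,
$\langle Q,\sigma,\lambda_3,\lambda_4\rangle$.
\end{defn}

Let $w=(-1+\qi+\qj+\qk)/2$ and $d=\qi-\qk$, and put $e_{-1}=\qi$, $e_0=\qj$,
$e_1=\qk$. Then
\begin{equation}\label{e-wd}
w^3=1,\quad w^{-1}e_nw=e_{n+1},\quad de_nd^{-1}=-e_{-n},\quad dwd^{-1}=w^{-1}.
\end{equation}
With $q'=\qk q=-x_4-x_3\qi+x_2\qj+x_1\qk$, the list above reads
\begin{gather*}
\lambda_1(q)=-q\qi,\quad \lambda_2(q)=-q\qj,\quad \sigma(q)=qw,\quad
\tau(q)=dq\qj d^{-1},\\
\lambda_3(q')=w^{-1}q',\quad \lambda_4(q')=dq'\qj d^{-1}.
\end{gather*}
For the last two groups, take the coefficients of $q'$ as the variables. This
preserves $F$, $\nu$ and the formulae for $\lambda_1,\lambda_2,\sigma$, and it
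turns $\lambda_4$ into $\tau$. Finally, replace the generator $\tau$ by
$\theta=\lambda_2\tau$. Each of the four groups now has the form
\begin{equation}\label{e-G}
G=H\ \text{ or }\ \langle H,\theta\rangle,\qquad\text{where }\
H=\langle Q,\sigma\rangle\ \text{ or }\ \langle Q,\sigma,\lambda_3\rangle,
\end{equation}
and the generators act by
\begin{equation}\label{e-gen}
\begin{gathered}
\lambda_1(q)=-q\qi,\quad\lambda_2(q)=-q\qj,\\
\sigma(q)=qw,\quad\lambda_3(q)=w^{-1}q,\quad\theta(q)=dqd^{-1}.
\end{gathered}
\end{equation}

All of them fix the norm $\nu$ of $q$. Moreover $\lambda_1^2=-1$, and the fixed
field of $-1$ is $F(x_4^2)=F(\nu)$. Therefore
\[
k(x_1,x_2,x_3,x_4)^G=F^G(\nu),
\]
and it suffices to prove that $F^G$ is rational over $k$. Since $F^G$ has
transcendence degree $3$, we need only generate it by three elements.

\section{The rationality when $\ch k\ne2,3$}

\step1 We find the fixed field of $Q$. Write $qe_nq^{-1}=\sum_m r_{mn}e_m$. By
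Theorem \ref{t2.2}, the matrix $(r_{mn})$ is orthogonal of determinant $1$, and
its entries generate $F$. By \eqref{e-wd} and \eqref{e-gen}, the group $Q$ acts
on $F$ as the group of order $4$ that changes the signs of an even number of
columns, and
\begin{equation}\label{e-r}
\sigma(r_{mn})=r_{m,n-1},\quad \lambda_3(r_{mn})=r_{m-1,n},\quad
\theta(r_{mn})=r_{-m,-n}.
\end{equation}
The column sums $s_n=\sum_m r_{mn}$ are non-zero, since they equal $1$ at $q=1$.
The field $F_0$ generated over $k$ by the $r_{mn}/s_n$ is fixed by $Q$. It
contains
\[
s_n^{-2}=\sum_m(r_{mn}/s_n)^2\qquad\text{and}\qquad
(s_0s_1s_2)^{-1}=\det(r_{mn}/s_n).
\]
Thus $F=F_0(s_0,s_1)$ has degree at most $4$ over $F_0$, and $F^Q=F_0$.

\step2 We take Fourier coefficients. Let $\omega$ be a primitive cube root of
unity, $K=k(\omega)$ and $L=K\otimes_kF$, with all the generators acting
trivially on $K$. Each element $f\in L$ introduced below is given by a formula in
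$\omega$ and elements of $F$. We write $\bar f$ for the element given by the same
formula with $\omega^{-1}$ in place of $\omega$, and put $\N(f)=f\bar f$. As
$\omega$ is either of the two roots, every identity we prove has a barred
counterpart.

Define $v_n$, and then $a,b,c$, by
\[
v_n=\frac1{s_n}\sum_m\omega^mr_{mn}=a+b\omega^n+c\omega^{-n}\qquad(n\in\Z/3\Z).
\]
Then $3r_{mn}/s_n=1+\omega^{-m}v_n+\omega^m\bar v_n$. Hence
$L^Q=K(a,\bar a,b,\bar b,c,\bar c)$, and the orthogonality of the columns says
that $v_n\bar v_l+\bar v_nv_l=-1$ for $n\ne l$. Expanding, we get for every $n$
\[
-1=v_{n+1}\bar v_{n-1}+\bar v_{n+1}v_{n-1}
=2\N(a)-\N(b)-\N(c)+\omega^nh+\omega^{-n}\bar h,
\]
where $h=2\bar bc-\bar ab-a\bar c$. Consequently
\begin{gather}
\bar ab+a\bar c=2\bar bc,\label{e-one}\\
\N(b)+\N(c)-2\N(a)=1.\label{e-two}
\end{gather}
By \eqref{e-r}, $\sigma(v_n)=v_{n-1}$, $\lambda_3(v_n)=\omega v_n$ and
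$\theta(v_n)=\bar v_{-n}$. So the images of $(a,b,c)$ are
\begin{equation}\label{e-abc}
\sigma:(a,\omega^{-1}b,\omega c),\qquad
\lambda_3:(\omega a,\omega b,\omega c),\qquad
\theta:(\bar a,\bar b,\bar c).
\end{equation}

By \eqref{e-one}, the products $\bar ab$, $\bar bc$, $a\bar c$ form an
arithmetic progression; let $\delta$ be its difference. None of $a,b,c,\delta$
and their bars is zero. Indeed, $\theta$ shows that each vanishes only together
with its bar. If one of $a,b,c$ vanished, \eqref{e-one} would force a second to
vanish, and $L^Q$ would have transcendence degree at most $2$ over $K$. If
$\delta$ vanished, the three products would have the same norm. This would give
$\N(a)=\N(b)=\N(c)$, contrary to \eqref{e-two}.

\step3 We find the fixed field of $\sigma$. Put $y=\bar bc/\delta$, so that
\begin{equation}\label{e-y}
\bar ab=(y-1)\delta,\qquad \bar bc=y\delta,\qquad a\bar c=(y+1)\delta.
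\end{equation}
By \eqref{e-abc}, $\sigma$ multiplies these three products by $\omega^{-1}$, and
$\lambda_3$ fixes them. So both fix $y$ and $\bar y$, and $\sigma$ fixes the
field $E=K(y,\bar y,a,\bar a)$. In the group $L^\times/E^\times$, Formula
\eqref{e-y} and its counterpart give
\[
b\equiv\bar bc\equiv\bar c,\qquad \bar b\equiv b\bar c\equiv c.
\]
Thus $\bar c\equiv b$, $\bar b\equiv c\equiv b^2$ and $b\equiv b^4$. Hence
$L^Q=E(b)$ with $b^3\in E$. Since $\sigma$ has order $3$ on $L^Q$, we conclude
that $L^{\langle Q,\sigma\rangle}=E$.

Put $z=(y^2-1)/a$, so that $E=K(y,\bar y,z,\bar z)$. Taking norms in \eqref{e-y}
gives
\[
\frac{\N(b)}{\N(a)}=\frac{\N(y)}{\N(y+1)},\qquad
\frac{\N(c)}{\N(a)}=\frac{\N(y)}{\N(y-1)}.
\]
Multiplying \eqref{e-two} by $\N(z)=\N(y^2-1)/\N(a)$, we therefore obtain
\begin{equation}\label{e-z}
\begin{aligned}
\N(z)&=\N(y)\bigl(\N(y-1)+\N(y+1)\bigr)-2\N(y^2-1)\\
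&=2(y^2+y\bar y+\bar y^2-1).
\end{aligned}
\end{equation}

\step4 We find the fixed field of $H$. Put $t=z$ if $H=\langle Q,\sigma\rangle$,
and $t=z^2/\bar z$ if $H=\langle Q,\sigma,\lambda_3\rangle$. In both cases
\begin{equation}\label{e-H}
L^H=K(y,\bar y,t,\bar t),\qquad \N(t)=\N(z).
\end{equation}
Only the second case needs an argument. There $\lambda_3(z)=\omega^{-1}z$ and
$\lambda_3(\bar z)=\omega\bar z$, so $\lambda_3$ has order $3$ on $E$ and fixes
$t,\bar t$. On the other hand, $\bar z=t\bar t/z$ and $z^3=t^2\bar t$, so $E$ has
degree at most $3$ over $K(y,\bar y,t,\bar t)$. This proves \eqref{e-H}.

\step5 We return to $k$. Define $y_1,y_2,t_1,t_2$ by
\[
y,\bar y=y_1\pm\sqrt{-3}\,y_2,\qquad t,\bar t=t_1\pm\sqrt{-3}\,t_2.
\]
These four elements lie in $F$: if $\omega\in k$ then $L=F$, and otherwise the
bar is the non-trivial automorphism of $L/F$. Since $L^H=K\otimes_kF^H$, Formulae
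\eqref{e-H} and \eqref{e-z} show that $F^H=k(y_1,y_2,t_1,t_2)$, with
\begin{equation}\label{e-quadric}
t_1^2+3t_2^2+2=6(y_1+y_2)(y_1-y_2).
\end{equation}
This quadric is irreducible and $F^H$ has transcendence degree $3$, so every
polynomial relation among the four generators is a multiple of it. In particular
$y_1+y_2$, $y_2$ and $t_2^2+2y_2^2$ are non-zero. Solving \eqref{e-quadric} for
$y_1-y_2$, we find
\[
F^H=k(y_1+y_2,\ t_1,\ t_2).
\]
This settles the groups $(4,33,3)$ and $(4,33,7)$.

By \eqref{e-abc}, $\theta$ interchanges $y$ with $\bar y$ and $t$ with $\bar t$.
So it fixes $y_1,t_1$ and changes the signs of $y_2,t_2$. Put $u=t_2/y_2$. Then
$F^H=k(y_1,t_1,u)(y_2)$, and \eqref{e-quadric} becomes
\[
3(u^2+2)\,y_2^2=6y_1^2-t_1^2-2.
\]
Thus $F^H$ has degree at most $2$ over the $\theta$-fixed field $k(y_1,t_1,u)$,
and
\[
F^{\langle H,\theta\rangle}=k(y_1,\ t_1,\ t_2/y_2).
\]
This settles the groups $(4,33,6)$ and $(4,33,11)$. \qed

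\section{The rationality when $\ch k=3$}

The quaternion algebra over $\mathbb F_3$ is isomorphic to $M_2(\mathbb F_3)$,
with the determinant as its norm. As $w^3=1\ne w$, the matrix $w$ is unipotent
and fixes exactly one line of $\mathbb F_3^2$. This line is preserved by $d$,
because $dwd^{-1}=w^{-1}$. We may therefore take both $w$ and $d$ to be upper
triangular, and write
\[
q=\begin{pmatrix}p_1&p_2\\p_3&p_4\end{pmatrix},
\]
where $p_1,\dots,p_4$ is a basis of the linear forms in $x_1,\dots,x_4$. By
\eqref{e-gen}, every $g\in G$ acts by $q\mapsto AqB$ with
$A,B\in GL_2(\mathbb F_3)$ and $A$ upper triangular. Hence $G$ preserves
$kp_3+kp_4$. It also fixes $\nu=p_1p_4-p_2p_3$.

Put $u_1=p_3/p_4$, $u_2=\nu/p_4^2$ and $u_3=p_2/p_4$. Since
$p_1/p_4=u_2+u_1u_3$, we have $F=k(u_1,u_2,u_3)$. For $g\in G$, the ratios
$g(p_3)/p_4$ and $g(p_4)/p_4$ lie in $k(u_1)$, and $g(p_2)/p_4$ is a $k$-linear
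combination of $u_2+u_1u_3$, $u_3$, $u_1$ and $1$. Therefore
\[
g(u_1)\in k(u_1),\qquad g(u_2)\in k(u_1)u_2,\qquad
g(u_3)\in k(u_1,u_2)u_3+k(u_1,u_2).
\]
Two applications of Theorem \ref{t2.1} give $F^G=k(u_1)^G(f_2,f_3)$ for some
$f_2,f_3$, and $k(u_1)^G$ is generated by one element by L\"uroth's Theorem. So
$F^G$ is rational over $k$, and the proof of Theorem \ref{t1.3} is complete. \qed

\end{document}
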